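# Second-Order Achievable Rates of Multiuser MIMO and ISI Systems with Polynomial-Time Decoding

Claude

*Autonomous unpublished manuscript*

*Abstract*—Area theorems show that a receiver working in stages can reach the capacity of a linear Gaussian channel. We show that such a receiver can also reach the normal approximation $n\mathsf I-\sqrt{n\mathsf V}Q^{-1}(\epsilon)$, up to $o(\sqrt n)$ bits, in time polynomial in the block length $n$ and without feedback. The result covers multiple-input multiple-output (MIMO) channels with inter-symbol interference (ISI) and any fixed number of users, under power constraints or with finite constellations. With several users it holds throughout the interior of the sum-rate face, with the dispersion of joint decoding. For single-user MIMO channels it meets the converse.

## I. INTRODUCTION

### A. Area Properties and Dispersion

Yuan, Ping, Xu and Kavcic [1] showed that linear precoding with iterative linear detection can be information lossless when the transfer curves of detector and decoder match. Later work extended this principle to many users and to discrete signaling [2], [3]. These results concern the limiting rate.

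At a fixed error probability, the best codes fall short of capacity by an amount determined by the dispersion [4], [5]. The usual proofs of that fact use exhaustive decoding. We ask whether an efficient receiver can be lossless at this finer scale.

### B. Multiuser and ISI Channels

Efficient receivers handle interference by decoding layers, users or interleaved streams in succession [6], [7]. The chain rule preserves the mean information. However, each stage needs a safety margin for its own fluctuation, and the margins add up. Rate splitting and time sharing therefore lose a term of order $\sqrt n$ in general, even with ideal component codes.

### C. Contributions of This Paper

We match the fluctuations of the stages as well as their means. A chain of linear maps divides the receiver's uncertainty into parts whose fluctuations are almost proportional, so one margin serves them all. A staggered parity schedule then turns these parts into erasure problems, while preserving the proportionality and keeping the posteriors computable. Two reductions accommodate separate encoders and channel memory. Theorems 2 and 3 give the resulting rates.

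### D. Comparisons with Existing Techniques

The closest published results are polar codes with large kernels. They lose $n^{1/2+\alpha}$ bits on memoryless channels, for any $\alpha>0$ [8], [9]. We know of no published polynomial-time scheme that loses only $O(\sqrt n)$ bits on a Gaussian channel. For the scalar multiple-access channel, our dispersion is the one obtained with exhaustive joint decoding in [10], [11]; see [12] for the converse problem.

We borrow successive cancellation with random kernels from [8], [9], diagonal layering from [13], Gallager's mapping from bits to nonuniform symbols, and quadrature constellations from [14]. The redistribution of surprisal variance by a linear transform was studied in [15].

## II. SYSTEM MODEL AND MULTISTAGE DECODING

### A. Linear System

A fixed number $K$ of users transmit independent uniform messages over

$$\mathbf y_i=\sum_{k=1}^K\sum_{l=0}^{L}\mathbf H_{k,l}\,\mathbf x_{k,i-l}+\boldsymbol\eta_i,\qquad i=1,\dots,n. \tag{1}$$

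The matrices are fixed and known, and the noise is i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf I)$. User $k$ has $M_k$ messages. The error probability is the average probability that any message is decoded wrongly.

A code sequence is *efficient* if it has a polynomial-size description from which encoding and decoding take polynomially many operations. Real arithmetic and elementary functions have unit cost.

### B. Conventions

Logarithms are binary. Put

$$\Lambda=\log n,\qquad a=\lceil\Lambda^{1/40}\rceil,\qquad A=\lceil\log^2\Lambda\rceil .$$

*Negligible* means $\Lambda^{-\omega(1)}$, and $\tilde O$ hides a factor $\Lambda^{o(1)}$. Constants $c,C$ may change between lines. Estimates are uniform over blocks, and inessential rounding is omitted.

Write $\|X\|_\psi=\inf\{t:\mathrm Ee^{|X|/t}\le2\}$. A sum of $g$ independent centered variables of norm at most $s$ has norm $O(s\sqrt g)$. If each summand satisfies $\mathrm E[X^2e^{|X|/b}]\le v$, Bernstein's inequality gives

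$$\Pr\Big(\Big|\sum X\Big|>t\Big)\le2\exp\big(-c\min\{t^2/(gv),\,t/b\}\big).\tag{2}$$

When $\|X\|_\psi\le s\le\Lambda^{O(1)}$, truncation allows $b=As$, with $v$ equal to $C\operatorname{Var}X$ plus a negligible term.

### C. Rounds, Sketches and Overhead

An *instance* consists of $m$ independent blocks. Each block has side information and binary strings $U_1,\dots,U_T$, called *rounds*. The random choices defining the code belong to the side information. The *surprisal* of round $t$ is

$$h_t=-\log P(U_t\mid U_{<t},\text{ side information}).$$

Let $S_t$ be the sum of $h_t-\mathrm Eh_t$ over blocks. Let $S=\sum_tS_t$, and let $\mathcal H$ be the total conditional entropy.

A *sketch* is a binary linear function of the rounds and of independent uniform *padding* bits. Its *cost* is its length minus the number of padding bits. Its decoder must recover rounds and padding from the sketch and the side information.

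The instance has *overhead* $r$ if, for all real $\theta_1,\dots,\theta_T$, there is an efficient sketch with the following property. Outside an event of negligible probability,

$$S_t\le\theta_t\ \ \forall t\quad\Longrightarrow\quad\text{decoding succeeds and cost}\le\mathcal H+\sum_t\theta_t+r.$$

Two rules follow from this definition.

*Concatenation:* If the rounds are divided into $\Lambda^{O(1)}$ consecutive segments, their overheads add. Earlier segments serve as side information.

*Regrouping:* To *group by $g$* is to partition the blocks into groups of size $g$ or $g+1$, which is possible when $m\ge g^2$. Suppose each of the $m'$ padded groups is mapped linearly and injectively to a new block. Let $D_t$ be the group's centered surprisal in old round $t$, and suppose

$$h'_\tau-\mathrm Eh'_\tau=\sum_tc_{\tau t}D_t+e_\tau,\qquad c_{\tau t}\ge0,\quad\sum_\tau c_{\tau t}=1.\tag{3}$$

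Use the thresholds $\sum_tc_{\tau t}\theta_t$, increased by a deviation bound for the sum of the $e_\tau$. For blocks of polylogarithmic length, (2) bounds the old overhead by the new one plus

$$\tilde O(\sqrt{m'})\sum_\tau\|e_\tau\|_2+\text{negligible}\cdot\sqrt{m'}+\Lambda^{O(1)}.\tag{4}$$

### D. Soft Bits

A bit with conditional bias $\beta=|P(0)-P(1)|$ has *softness*

$$\sigma=\min\{\beta^2,1-\beta\}^{3/4}.$$

Known bits and uniform bits have softness zero. A segment is *quiet* if each round is one bit with negligible expected softness and negligible surprisal variance.

The *defect* $\varDelta_*$ of a round is the $\ell_1$ distance between its conditional law and the product of its marginals. Suppose a round of at most $w$ bits is divided into classes. It is *$\eta$-tame* if $2^w\mathrm E\sqrt{\varDelta_*}$ is negligible and every class satisfies $\mathrm E\exp(\sum\sigma)\le1+\eta$.

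A round is *computable* if, for each fixed $C$, its conditional law can be found in polynomial time to $\ell_1$ accuracy $n^{-C}$, except with probability $n^{-C}$.

## III. MATCHING THE FLUCTUATIONS

### A. Splitting the Surprisal

A *random parity* is the inner product with an independent uniform binary vector.

*Lemma 1:* Let $V_1,\dots,V_T$ have successive surprisals $H_1,\dots,H_T$. Disclose $\ell_x$ random parities of $(V_1,\dots,V_x)$ for each $x$. The joint surprisal of these parities is

$$\min_{0\le k\le T}\Psi_k,\qquad\Psi_k=\sum_{x\le k}H_x+\sum_{x>k}\ell_x,$$

up to an error of $\psi$-norm $O(\log(T+1))$.

Call a one-round instance *basic* if it has the following properties.

- It has $(1+o(1))n/a$ blocks of $\Lambda^{O(1)}$ bits. Each is said to represent $a$ symbols.
- Its surprisals satisfy $\|h-\mathrm Eh\|_\psi=O(\sqrt a)$ and $\operatorname{Var}h/a\to v>0$.
- Each posterior is an efficiently computed mixture of $\Lambda^{O(a)}$ uniform laws on affine subspaces.

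*Lemma 2:* Fix $T$ and $\delta>0$. A basic instance can be regrouped into blocks of $b=a(\log\Lambda)^{O(1)}$ symbols with $T$ rounds such that, with $h=\sum_th_t$,

$$\operatorname{Var}(h_t-h/T)\le\delta b,\qquad\|h_t-\mathrm Eh_t\|_\psi=O(\sqrt b).$$

Both lemmas are proved in Appendix A. Dividing the symbols into $T$ sets would give independent fluctuations. Lemma 2 gives almost identical ones.

### B. Smoothing

We next subdivide the rounds so that neighboring rounds behave alike. The proof is in Appendix B.

*Lemma 3:* Fix $\delta>0$. A basic instance can be regrouped into blocks of $(1+o(1))a^{26}$ symbols whose rounds form a head, a body and a tail, as follows.

(i) The head and tail are quiet.

(ii) The body has $2Aa^{10}$ rounds. Each surprisal is a variable in $[0,a^3]$ plus an error of $\psi$-norm $O(1)$. For two rounds less than $a^4$ apart, the bounded parts differ with probability $O(a^{-6})$.

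(iii) There are constants $c_t\ge0$ and $e_t$, with $\sum c_t=1$ and $\sum e_t\le\delta\sqrt n$, such that with probability at least $1-\delta$ every round satisfies $S_t\le c_tS+e_t$.

### C. Staggered Parities

Let $V_x,H_x$ be as in Lemma 1. Fix integers $\mu_x$ and put $D_x=H_x-\mu_x$. *Thread $x$* is a sequence of random parities of $V_x$ alone. Its first $\alpha_x$ parities are disclosed in advance. Parity $\ell\in(\alpha_x,\beta_x]$ is disclosed at time

$$\ell-\mu_x+\Gamma x+d .$$

Here $\Gamma$ is the *stagger* and $d$ is an independent random delay, on which the windows $(\alpha_x,\beta_x]$ may depend. The thread has supplied $H_x$ bits at time

$$f_x=\Gamma x+d+\lceil D_x\rceil.$$

*Lemma 4:* Let $\Gamma\ge8\Delta$ with $\Delta$ large, and let $N$ bound the total number of parities. Suppose that, outside an event of probability $\nu$,

$$\alpha_x+2\Delta\le H_x\le\beta_x-4\Delta\quad\forall x,\qquad|D_x-D_{x-1}|\le\Gamma/16\quad\forall x\ge2.\tag{5}$$

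Outside the same event, suppose the receiver can evaluate affine subspaces under a signed measure within $2^{-2\Delta}$ in $\ell_1$ of each conditional law of $V_x$. Then polynomially many such evaluations define a sequential probability model for the parities, with these properties.

(a) The advance bits are uniform. At each time the new bits are conditionally independent. All are uniform or deterministic except that of one *current* thread.

(b) The model can be coupled with the truth outside an event of probability $O(\nu+N2^{-\Delta/2})$. On the remaining *good event*, (5) holds and every $V_x$ is recovered. The model surprisal of the bit of thread $x$ at time $\tau$ is then $\mathbf 1\{\tau\le f_x\}$, plus $r_\tau+O(2^{-\Delta/2})$ if $x$ is current. The current bit has softness $\sigma_\tau+O(2^{-\Delta/2})$.

(c) Suppose $d$ is uniform on at least $\Gamma W$ consecutive integers. For each $\tau$ and each residue class modulo $W$,

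$$\mathrm E\big[\sigma_\tau+r_\tau^22^{|r_\tau|/8};\ \text{good, current thread in the class}\big]\le C/(\Gamma W).$$

The proof is in Appendix C. If nearby $D_x$ are all close to $D$, the number of unfinished threads moves by $D/\Gamma+O(1)$. The staggered schedule therefore responds linearly, as (3) requires.

### D. Efficient Decoding

The next three lemmas are proved in Appendices D, E and F.

*Lemma 5:* Take a computable $\eta$-tame round from each of $g=O(\Lambda/\eta)$ blocks, where $g\le\Lambda^{O(1)}$, and merge corresponding classes. Fix $C$. Except with probability $n^{-C}$, we can efficiently find a signed measure within $n^{-C}$ of the joint conditional law. We can evaluate it efficiently on any system of linear equations in which each equation involves only one class.

*Lemma 6:* Consider $m\in[n^{1/4},n]$ blocks with $T\le\Lambda^{O(1)}$ computable rounds of at most $w\le\Lambda^{1/10}$ bits. Let $\Lambda^{-O(1)}\le\eta\le1/\Lambda$. Suppose each round is $\eta$-tame as a single class and, with $h_0=h_{T+1}=0$,

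$$\operatorname{Var}(h_{t+k}-h_t)\le w^2k\eta\qquad(0\le t<t+k\le T+1).$$

Then the overhead is $\tilde O\big(Tw\sqrt m\,(\eta\Lambda)^{1/4}\big)$.

In particular, a computable quiet segment of polylogarithmic length has overhead $\Lambda^{-C}\sqrt m$ for any fixed $C$.

*Lemma 7:* Consider $m\in[n^{0.3},n]$ blocks of polylogarithmic length that satisfy Lemma 3(i) and (ii). Suppose the joint posterior of any $a^{10}+1$ blocks is an explicit mixture of $n^{o(1)}$ uniform laws on affine subspaces. Then the overhead is at most $\Lambda^{-c}a^{13}\sqrt m$.

## IV. SECOND-ORDER AREA THEOREM

### A. One Encoder

The sum of the round thresholds plays the role of the area under a transfer curve. The next theorem shows that it need only cover the total surprisal.

*Theorem 1:* (a) Fix $z\in\mathbb R$ and $\delta>0$. A basic instance has an efficient sketch such that, outside an event of probability $\delta+o(1)$, the condition $S\le z\sqrt n$ implies correct decoding and cost at most $\mathcal H+(z+\delta+o(1))\sqrt n$. The exponent of the running time is independent of $\delta$.

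(b) Any $m\in[n^{1/3},n]$ independent blocks of bounded length with efficiently computed posteriors have an efficient sketch of cost $\mathcal H+\tilde O(\sqrt m)$ and negligible failure probability.

*Proof:* For (a), apply Lemma 3. Any $a^{10}+1$ new blocks represent $O(a^{36})$ symbols, and $\Lambda^{O(a^{36})}=n^{o(1)}$. Lemma 7 gives overhead $o(\sqrt n)$. Choose $\theta_t=c_tz\sqrt n+e_t$. The constants governing the exponents in Lemmas 5–7 are absolute.

For (b), give each block a padding bit with probability $1/2$. This bounds the surprisal variance below, and the amount of padding fluctuates by $\tilde O(\sqrt m)$. The construction in Appendix B, with $T=1$ and without Lemma 2, then gives (i) and (ii). Apply Lemma 7, with thresholds supplied by (2). Their sum is $\tilde O(\sqrt m)$. ∎

### B. Separate Encoders

Now let each of $(1+o(1))n/a$ independent blocks contain strings $U_1,\dots,U_K$, one per user, and side information $Y$. Assume that the joint strings form a basic instance. Assume also that each $-\log P(U_{\mathcal A}\mid U_{\mathcal A^c},Y)$ has centered $\psi$-norm $O(\sqrt a)$, and denote its mean by $H_{\mathcal A}$.

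*Lemma 8:* Suppose $\ell_k\ge0$ and $\sum_k\ell_k=H_{\{1,\dots,K\}}+o(a)$. Suppose also that $\sum_{k\in\mathcal A}\ell_k\ge H_{\mathcal A}+ca$ for every proper nonempty $\mathcal A$. Order each block as follows:

1. $\ell_k$ random parities of $U_k$, for $k=2,\dots,K$;
2. the string $U_1$;
3. the bits of $U_2,\dots,U_K$.

Parts 1 and 3 are computable and quiet. Part 2 is basic, and its centered surprisal differs from the joint one negligibly in $L^2$.

The proof is in Appendix G. User 1 thus carries the whole joint fluctuation, while every segment involves a single user's bits.

## V. ACHIEVABLE RATES

### A. Linear Precoding under Power Constraints

Require every codeword of user $k$ to have energy at most $nP_k$, where $P_k>0$. Let $\mathbf H_k(f)$, $f\in[0,1]$, be the frequency responses. Choose Lipschitz covariance spectra $\mathbf Q_k(f)\succeq0$ with $\int\operatorname{tr}\mathbf Q_k=P_k$. Define

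$$\boldsymbol\Sigma_{\mathcal A}=\mathbf I+\sum_{k\in\mathcal A}\mathbf H_k\mathbf Q_k\mathbf H_k^{\mathrm H},\qquad\mathsf I_{\mathcal A}=\int\log\det\boldsymbol\Sigma_{\mathcal A}\,df.$$

Omit the subscript for the set of all users, assume $\mathsf I>0$, and put

$$\mathsf V=\log^2\!e\left[2\int\operatorname{tr}(\mathbf I-\boldsymbol\Sigma^{-1})-\sum_k\frac{\big(\int\operatorname{tr}(\mathbf Q_k\mathbf H_k^{\mathrm H}\boldsymbol\Sigma^{-1}\mathbf H_k\mathbf Q_k)\big)^2}{\int\operatorname{tr}\mathbf Q_k^2}\right].\tag{6}$$

A rate vector is *interior to the sum-rate face* if $\sum_kR_k=\mathsf I$ and $\sum_{k\in\mathcal A}R_k<\mathsf I_{\mathcal A}$ for every proper nonempty $\mathcal A$. Write $Q$ for the Gaussian tail function.

*Theorem 2:* Let $(R_k)$ be interior to the sum-rate face, let $0<\epsilon<1$, and let $\sum_kL_k=-\sqrt{\mathsf V}Q^{-1}(\epsilon)$. For all large $n$, there are efficient codes for (1) that meet the power constraints, have error probability at most $\epsilon$, and satisfy

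$$\log M_k\ge nR_k+L_k\sqrt n-o(\sqrt n),\qquad k=1,\dots,K.\tag{7}$$

For two scalar users with unit gains and $P=P_1+P_2$, (6) equals $\log^2\!e\,[P(P+2)+2P_1P_2]/(1+P)^2$. This is the complex form of the dispersion in [10], [11].

*Corollary 1:* For a single-user memoryless MIMO channel, let $\rho_j$ be the water-filling SNRs. Efficient codes attain

$$\log M=n\sum_j\log(1+\rho_j)-\log e\,\sqrt{n\sum_j\big(1-(1+\rho_j)^{-2}\big)}\;Q^{-1}(\epsilon)+o(\sqrt n).$$

No code of any complexity improves either term.

Achievability follows by substitution in (6). The converse is the normal approximation for parallel Gaussian channels [5].

### B. Constrained Signaling

Now let every antenna use a fixed constellation whose size is a power of two, without precoding. For independent uniform inputs, redefine

$$\mathsf I_{\mathcal A}=\lim_n\tfrac1nI(\mathbf x_{\mathcal A};\mathbf y\mid\mathbf x_{\mathcal A^c}),\qquad\mathsf V=\lim_n\tfrac1n\operatorname{Var}\log\frac{p(\mathbf y\mid\mathbf x)}{p(\mathbf y)}.$$

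*Theorem 3:* These limits exist. If $\mathsf V>0$, then for $(R_k)$, $(L_k)$ and $\epsilon$ as in Theorem 2, efficient codes over the constellations attain (7) with error probability at most $\epsilon$.

Theorems 2 and 3 are proved in Appendix H.

## VI. CONCLUSIONS

Staged decoding in polynomial time can match the normal approximation of joint decoding on linear Gaussian channels with memory and several users.

The result is asymptotic. The polynomial has large degree, the remainder decays slowly, and the code is selected by averaging. The receiver computes posteriors on short blocks instead of linear estimates. We prove no converse beyond citing the one in Corollary 1. Near-linear complexity and the corners of the rate region remain open.

## APPENDIX A
### PROOFS OF LEMMAS 1 AND 2

*Lemma 1:* Let $Z$ be the conditional probability of the observed parities. A competitor that first differs from $V$ in round $k+1$ matches them with probability $2^{-\sum_{x>k}\ell_x}$. Hence $\mathrm E[Z\mid V]\le\sum_k2^{-\Psi_k}$.

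Conversely, $Z\ge Z_k$, the joint probability of $V_{\le k}$ and the parities indexed by $x>k$. Summing over the values of those parities gives $\mathrm E[2^{-\Psi_k}/Z_k]\le1$. By Markov's inequality, each tail of the error at $u$ is at most $(T+1)2^{-u}$. ∎

*Lemma 2:* Fix a large $u$ and put $p=Q(u)$. We perform a fixed number of stages. At each stage, group by $\lceil\log\Lambda\rceil$, and let $H$ be the group's surprisal given all parities disclosed so far. Disclose $\ell=\mathrm EH-u\sqrt{\operatorname{Var}H}$ more, padding if needed to make $\ell\ge0$. By Lemma 1, the remaining surprisal is $(H-\ell)^+$, up to an error of bounded $\psi$-norm.

Center all surprisals and divide them by the square root of the number of symbols. Let $Z$ be the total surprisal and $\rho_i$ the part remaining after stage $i$. Their $\psi$-norms stay bounded. After the next grouping, any fixed collection of such variables is asymptotically jointly Gaussian, with convergence of moments.

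If $G\sim\mathcal N(0,v_i)$ is the grouped version of $\rho_i$, then in the limit

$$\rho_{i+1}=G+(-u\sqrt{v_i}-G)^+-\text{constant}=(1-p)G+\xi_{i+1}.$$

The variable $\xi_{i+1}$ is a function of $G$ uncorrelated with $G$. It is therefore uncorrelated with $Z$ and with the grouped versions of all earlier $\xi_j$. The map from $G$ to $\rho_{i+1}$ is 1-Lipschitz, so $v_i\le v$. Since $Q(u+t)\le pe^{-ut}$, we have $\operatorname{Var}\xi_{i+1}\le2pv/u^2$. Thus

$$\operatorname{Var}\big(\rho_i-(1-p)^iZ\big)\le\frac{2pv}{u^2}\sum_{j\ge0}(1-p)^{2j}+o(1)\le\frac{2v}{u^2}+o(1).$$

For $t<T$, choose $i_t$ with $|(1-p)^{i_t}-(1-t/T)|\le p$, and put $i_0=0$. Round $t$ consists of the parities from stages $i_{t-1}+1,\dots,i_t$. Round $T$ is the padded data itself. Taking $u$ large proves the lemma. ∎

## APPENDIX B
### PROOF OF LEMMA 3

Let $T$ be a large square, $\gamma=T^{-1/2}$ and $\lambda=a^{13}/T$. Apply Lemma 2 and form $m$ groups of $(1+o(1))a^{26}$ symbols. Let $H_x$ be the group surprisals, $G_x=(H_x-\mathrm EH_x)/\lambda$, and $Z=T^{-1}\sum G_x$. Then $\operatorname{Var}Z\to v$. We choose the accuracy in Lemma 2 so that $\mathrm E(G_x-Z)^2\le T^{-5}$.

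Use the parities of Lemma 1, with padding. By time $\tau\in[-A,A]$, disclose

$$\ell_x(\tau)=\mathrm EH_x+\lambda(\tau-\gamma x)$$

of those with index $x$. The head lists the parities present at time $-A$. The body advances time in steps of $a^{-10}$. The tail lists the padded data.

*Proof of (i).* We use the leftover hash lemma: $\ell$ random parities of a string with surprisal $H$ are within total variation

$$\Pr(H<\ell+2\Delta)+2^{-\Delta}\tag{A1}$$

of uniform. Outside a negligible event, $\ell_x(-A)+\lambda\le H_x\le\ell_x(A)-\lambda$. Applying (A1) successively in $x$ shows that the head is negligibly far from uniform. A union bound over competitors, also successive in $x$, shows that the data are determined at time $A$ with negligible error.

*Proof of (ii).* The function $\min_k\Psi_k(\tau)$ is concave and piecewise linear. Its slope is $\lambda\kappa(\tau)$, where

$$\kappa(\tau)=\sum_{x=1}^T\mathbf 1\{\phi_x>\tau\}.$$

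Each breakpoint $\phi_x$ is an average of $G_y+\gamma y$ over an interval of indices. By Lemma 1, the round occupying a time interval $I$ has surprisal $\lambda\int_I\kappa$, up to an error of bounded $\psi$-norm.

Each average has variance bounded below and is a sum of at least $a^{24}$ independent terms. The Berry–Esseen theorem gives

$$\Pr(\phi_x\in I)\le CT^2|I|+O_T(a^{-12}).\tag{A2}$$

The bounded parts of two rounds agree unless a breakpoint lies in their span. This proves (ii).

*Proof of (iii).* Here $C$ is independent of $T$. With probability $1-O(T^{-3})$, all $|G_x-Z|\le\gamma/3$. Then $\phi_x=G_x+\gamma x$, and

$$\kappa(\tau)=\gamma^{-1}\min\{(\sqrt T+Z-\tau)^+,\sqrt T\}+O(1).$$

Let $J=[0,\sqrt T)$, and let $d(\tau)$ be the distance from $\tau$ to $\{0,\sqrt T\}$. It follows that $\kappa(\tau)-\gamma^{-1}Z\mathbf 1_J(\tau)$ has limiting standard deviation at most

$$b(\tau)=C+C\sqrt T\,e^{-cd(\tau)^2}.$$

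Let $\bar\kappa$ and $\bar Z$ be the centered sums over groups, divided by $\sqrt m$. Put a grid of mesh $T^{-10}$ on $[-2\sqrt T,2\sqrt T]$. By the central limit theorem and a union bound, except with probability $O(1/T)$,

$$\bar\kappa(\tau)\le\gamma^{-1}\bar Z\mathbf 1_J(\tau)+Cb(\tau)\sqrt{\log T}\tag{A3}$$

at every grid point.

Suppose each $\phi_x$ lies in an interval with probability at most $p$. Symmetrization and Doob's inequality bound the $L^4$ norm of the oscillation of $\bar\kappa$ on that interval by $CT(\sqrt p+m^{-1/4})$. By (A2), the oscillation is at most 1 on every grid cell, except with probability $O(1/T)$. So (A3) holds between grid points too.

For integers $j\in[2\sqrt T,A]$, (2) gives $\Pr(|\phi_x|\ge j)\le2Te^{-cj^2}$. Apply the oscillation bound to the half-lines $|\tau|\ge j$. On $j\le|\tau|\le j+1$, allow a slack of $j$ times that bound. These slacks have integral $O(1)$, and their total failure probability is $O(\sum j^{-4})=O(1/T)$.

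The whole slack therefore has integral $O(\sqrt{T\log T})$. Integrate over each round and multiply by $\lambda\sqrt m\sim\sqrt n/T$. The linear term becomes $S|I\cap J|/|J|$. The slacks sum to $O(\sqrt{n\log T/T})$. The errors from Lemma 1 add $\tilde O(a^{10}\sqrt m)=o(\sqrt n)$, and the quiet rounds add $o(\sqrt n)$. Take $T$ large. ∎

## APPENDIX C
### PROOF OF LEMMA 4

*One thread.* Let $V$ have law $p$ and surprisal $H$. Let $\sigma^{(\ell)}$ be the softness of parity $\ell+1$, and let $r^{(\ell)}$ be its surprisal minus $\mathbf 1\{\ell<H\}$. We first show

$$\sum_{\ell\ge0}\mathrm E\big[\sigma^{(\ell)}+(r^{(\ell)})^22^{|r^{(\ell)}|/8}\big]\le C.\tag{A4}$$

Let $Z_\ell$ be the probability of the first $\ell$ observed parities, and put $\pi_\ell=p(V)/Z_\ell$. The process $M_\ell=2^{-\ell}/Z_\ell$ is a nonnegative supermartingale. Hence

$$\pi_\ell=2^{\ell-H}M_\ell,\qquad\Pr(\sup M_\ell>t)\le1/t,\qquad\mathrm E[1/\pi_\ell-1\mid V]\le2^{H-\ell}.\tag{A5}$$

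Let $X_\ell=\sqrt{\pi_\ell}$ for $\ell<H$, and $X_\ell=\sqrt{1-\pi_\ell}$ otherwise. Summing geometric series in (A5) gives $\sum\mathrm EX_\ell\le C$.

Condition on the first $\ell$ parities. Let $\pi(\cdot)$ be the posterior, $p^*$ its largest mass, and

$$J=\sum_v\pi(v)^{3/2}\sqrt{1-\pi(v)}.$$

Then $\mathrm EJ\le\mathrm EX_\ell$. The bias of the next parity satisfies $\mathrm E\beta^2=\sum\pi(v)^2$ and $1-\beta\le2(1-p^*)$. If $p^*\le1/2$, its expected softness is at most $\sum\pi(v)^{3/2}\le2J$. If $p^*>1/2$, then $\sqrt{1-p^*}\le3J$, so its softness is at most $CJ$. This handles the first term of (A4).

For $\ell\ge H$, we have $0\le r^{(\ell)}\le\log(1/\pi_\ell)$. The second term is then at most $C(1/\pi_\ell-1)$, which is summable by (A5).

For $\ell<H$, the outcomes with $\beta\le1/2$ or with the less likely parity value contribute at most $C\,\mathrm E\sigma^{(\ell)}$. In the remaining outcomes $|r^{(\ell)}|\le1$, so it suffices to bound their probability. If $p^*\le1/2$, it is at most $4\sum\pi(v)^2\le CJ$. If $p^*>1/2$, either $V$ is not the mode, which has probability at most $CJ$, or $X_\ell\ge1/2$. This proves (A4).

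*The model.* Thread 1 is current first. Later threads are modeled as uniform, and earlier ones as determined by their decoded values. The current thread is predicted from its own parities and the decoded earlier strings. Predictions are ratios under the signed measure, clipped to $[0,1]$.

After each bit, round the estimated coordinate marginals to obtain a candidate. Accept it if its estimated posterior is at least $1-2^{-\Delta/2}$. After $\Delta$ more steps, make the next thread current. If a computation fails or a window ends too soon, model all remaining bits as uniform. This gives (a).

*The coupling.* The same model results if we generate the threads in the order $x=1,2,\dots$, because the time at which a thread becomes current depends only on earlier threads. We couple in this order, and stop at the first violation of the hypotheses.

Suppose the earlier threads have succeeded. By Markov's inequality, the signed measure has relative $\ell_1$ error at most $2^{-\Delta}$ on the observed history, except with probability $2^{-\Delta}$ per step. Predictions are then accurate to $O(2^{-\Delta})$. Surprisals are accurate to $O(2^{-\Delta/2})$, unless the observed bit has probability below $2^{-\Delta/2}$. A wrong acceptance has probability $O(2^{-\Delta/2})$ per step.

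By (A5), acceptance occurs between parity numbers $H_x-\Delta$ and $H_x+2\Delta+1$, except with probability $O(2^{-\Delta})$. The thread is therefore released between times $f_x$ and $f_x+3\Delta+2$. By (5), the next thread has then disclosed at most $H_{x+1}-2\Delta$ parities.

That number of parities is determined by the past, so (A1) applies to them conditionally. The probability terms in (A1) are bounded by probabilities of first violations. These events are disjoint, so the terms sum to at most $\nu$. This proves (b), with $r_\tau,\sigma_\tau$ the exact one-thread quantities.

*The delay.* On the good event, thread $x\ge2$ is current only if $|\tau-f_{x-1}|\le2\Gamma$. Condition on the side information and $V_{<x}$, sum over the $L_0$ possible delays, and use (A4). Thread $x$ contributes at most $C/L_0$. It contributes only if the earlier increments satisfy (5) and $f_{x-1}-d$ lies in a fixed interval of length $L_0+4\Gamma$. These values increase by at least $\Gamma/2$ per thread, so only $O(L_0/(\Gamma W))$ threads of the class qualify. This proves (c). ∎

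## APPENDIX D
### PROOF OF LEMMA 5

By tameness and Markov's inequality, outside an event of the required probability,

$$\prod_{\rm blocks}(1+2^w\sqrt{\varDelta_*})\le n^{C'},\qquad\prod_{\text{bits in a class}}(1+\sigma)\le n^{C'}.\tag{A6}$$

Sufficiently accurate computed laws satisfy the same bounds. The rest of the proof uses only (A6).

Write each block's law as the product of its marginals plus a signed combination of point masses. Expand the product over blocks. The square roots of the absolute coefficients sum to at most $n^{C'}$. Keeping coefficients of size at least $\theta$ leaves at most $n^{C'}\theta^{-1/2}$ terms, with error at most $n^{C'}\theta^{1/2}$. Each term is a product over bits, hence over classes, and obeys the second bound in (A6).

Within a class, treat the bits as follows.

- If $\beta^2>1-\beta$, expand the bit into its likely and unlikely values.
- Otherwise write its density relative to uniform as $1\pm\beta\chi$, where $\chi$ is the sign character.

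Give the second term the weight $\sigma^{4/3}$ in both cases. Expand the two types of bits separately, and keep products of weight at least $\theta'$. There are at most $n^{C'}\theta'^{-3/4}$ of these, and the omitted weight is at most $n^{C'}\theta'^{1/4}$. For the first type, the omitted weight bounds the $\ell_1$ error. For the second, it bounds the squared $\ell_1$ error, by orthogonality of characters.

Choose $\theta$, and then $\theta'$, to be small inverse powers of $n$. Depth-first search lists the retained terms. Each is a point mass on some coordinates times a signed uniform measure on the others. Gaussian elimination evaluates it on an affine subspace. ∎

## APPENDIX E
### PROOF OF LEMMA 6

We apply Lemma 4 repeatedly, each time replacing the true law by its model.

Call an instance *$(\Gamma,s)$-regular*, with $s\ge1$, if its exactly computed conditional laws have the form in Lemma 4(a), and each block carries auxiliary variables $\xi_t$ and $\sigma_t\in[0,1]$ as follows. The variables $\xi_0,\xi_{T+1}$ are constant. Outside an *exceptional event*, $\xi_t$ and $\sigma_t$ equal the surprisal and the softness to within $n^{-9}$. Finally, for absolute constants $C_0,c_0$,

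$$\mathrm E\sigma_t\le C_0/\Gamma,\qquad\|\xi_t-\mathrm E\xi_t\|_\psi\le s,$$

$$\ln\mathrm Ee^{u(\xi_{t+k}-\xi_t-\mathrm E[\xi_{t+k}-\xi_t])}\le C_0u^2k/\Gamma\qquad(|u|\le c_0).\tag{A7}$$

*One step.* Choose large constants $C_2\gg C_1$, and put $\Delta=C_2\Lambda/8$.

- For the given instance, use $\xi=h$, group size $g=\Lambda/\eta$ and stagger $\Gamma'=A^2w\Lambda$.
- For a regular instance, use stagger $\Gamma'=C_2\Lambda$ and group size $g=C_1\Gamma\Gamma'$.

Let $V_x$ collect round $x$ of a group, with padding. Let $\mu_x$ be the padding length plus the sum of the $\mathrm E\xi_x$. Set $D_x=0$ outside $1,\dots,T$. Apart from the exceptional events and an event of probability $n^{-200}$,

$$|D_{x+k}-D_x|\le\Gamma'\sqrt k/16\qquad\forall x,k.\tag{A8}$$

In the first step this follows from (2). In later steps, use (A7) with $u=c/(C_1\sqrt k)$, which gives the tail bound $e^{-c\Gamma'/C_1}$.

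Appendix D supplies the required signed measures. In later steps, (A6) holds because there is no defect and a group's total softness has mean $O(\Lambda)$.

Apply Lemma 4 with $d$ uniform on $\{1,\dots,\Gamma'\}$. Let all threads run at times $1,\dots,T'$, where $T'=\Gamma'(T+2)$. Padding makes $\alpha_x\ge0$, and (A8) implies (5). Put the advance bits directly into the sketch.

A new block is exceptional if a constituent is exceptional, if (A8) fails, or if the coupling fails. Otherwise define

$$\xi'_\tau=\#\{x:\tau\le f_x\}+r_\tau.$$

On the exceptional event, use the same formula with $D=0$, and set $r_\tau=\sigma_\tau=0$.

*Regularity.* Over $k\le\Gamma'$ steps, the count changes by $O(1)$. Because of the delay, it changes with probability $O(k/\Gamma')$. Over $k>\Gamma'$ steps, (A8) shows that it falls by $k/\Gamma'+O(\sqrt{k/\Gamma'})$. Together with Hoeffding's lemma and Lemma 4(c), these facts give (A7) and the softness bound. The constants do not depend on $C_1,C_2$.

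*Linearity.* Let $x$ be the number of finished threads at time $\tau$, and let $x_0=\lceil\tau/\Gamma'\rceil$. Then $\tau=\Gamma'x+D_x+O(\Gamma')$. By (A8), $|x-x_0|\le2|D_{x_0}|/\Gamma'+O(1)$. Using (A8) once more gives, on nonexceptional blocks,

$$\xi'_\tau=T-\frac\tau{\Gamma'}+\frac{D_{x_0}}{\Gamma'}+O\Big(1+\sqrt{|D_{x_0}|/\Gamma'}\Big)+r_\tau.\tag{A9}$$

We may therefore take $s'=Cs\sqrt g/\Gamma'$ in later steps, and $s_1=C(\eta\Lambda)^{-1/2}$ in the first. Equation (A9) has the form (3), with errors of $\psi$-norm $O(\sqrt{s'})$.

*Total overhead.* Let $B_i=T_i\sqrt{m_is_i}$ after step $i$. Then

$$B_1=\tilde O\big(Tw\sqrt m(\eta\Lambda)^{1/4}\big),\qquad B_{i+1}\le CC_1^{-1/4}B_i\le B_i/2.$$

At step $i$, slacks totaling $CB_i(\log T_i+i+A)$ cover all errors in (A9), except with probability $2^{-i-A}$. The same bound covers the fluctuation in the number of advance bits caused by the delays. Since $\log T_i=O(i\log\Lambda)$, these slacks sum to $\tilde O(B_1)$.

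Stop when fewer than $g^2$ blocks remain. This takes $j=\Theta(\Lambda/\log\Lambda)$ steps, and all lengths stay below $n^4$. The sum of the exceptional probabilities obeys $p_{i+1}\le Cp_i+n^{-100}$, so it stays below $n^{-99}$. Passing to models and auxiliary variables thus changes all total means and entropies by $o(1)$. In particular, the expected advance length plus the new entropy is at most the old entropy plus the padding, up to $o(1)$.

*The last instance.* In each round, a block has at most $h_t+1$ undetermined bits. If $S_t\le\theta_t$, there are at most $\sum\mathrm Eh_t+\theta_t+m_j$ in all. Disclose that many random parities, plus $5\Lambda$, and solve by Gaussian elimination. The overhead is

$$T_j(m_j+O(\Lambda))\le\Lambda^{O(1)}2^{-j}B_1=o(B_1).$$

Each block is advanced once per round, at a cost bounded by one fixed polynomial. The total running time is polynomial. ∎

## APPENDIX F
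### PROOF OF LEMMA 7

We make soft bits rare enough for Lemma 6 in a bounded number of steps. Quiet segments are set aside as they arise and are handled by Lemma 6 directly.

*A step with parameters $(W,g,\Gamma,s,w)$.* Take $W$ consecutive rounds, called layers, and group by $g$. Suppose $2s\le w\le W$ and, outside a negligible event,

$$|D_x|\le\Gamma s,\qquad|D_x-D_y|\le\Gamma/16\qquad\forall x,y.\tag{A10}$$

Apply Lemma 4 with exact laws, $\Delta=\Gamma/8$, $\mu_x=\mathrm EH_x$, windows $\mu_x\pm\Gamma w$, and $d$ uniform on $\{1,\dots,\Gamma s\}$. Pad each layer with $\Gamma\Lambda^2$ bits. Here the model is used only for analysis, and the new instance keeps its true law.

The advance bits form a quiet head. The padded data, appended at the end, form a quiet tail. The body has $O(\Gamma W)$ rounds of at most $2w$ bits. Up to negligible error in $L^2$, its surprisal is

$$\#\{x:\Gamma x+d-\Gamma w<\tau\le f_x\}+r_\tau.\tag{A11}$$

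Under (A10), the counted threads form an interval, whose length is a constant plus $O(s)$. Except at $O(\Gamma w)$ boundary times, that length is $w+\bar D/\Gamma+O(1)$, where $\bar D$ is the average of the $D_x$. By (4), the step adds overhead

$$\tilde O\big(B(1/s+w/W)\big),\qquad B=\Gamma Ws\sqrt{m'}.\tag{A12}$$

This uses only a threshold on the sum of the $W$ layers.

*The first step.* Divide the original body into runs of $a^4$ rounds, and use

$$(W,g,\Gamma,s,w)=(a^4,\ a^{10},\ Aa^7,\ a,\ a^3).$$

By Lemma 3(ii) and (2), condition (A10) holds, and (5) fails with probability at most $e^{-ca^4}$. The model has independent bits in each round. The expected defect of a new body round is therefore at most $e^{-ca^4}$. All new rounds are computable from the assumed mixtures. The values of $B$ sum to $\tilde O(a^{13}\sqrt m)$.

*Later steps.* Put $\zeta=10^{-3}$. Divide each body round into $W'=s^{1/2+\zeta}$ layers, according to thread index modulo $W'$. An interval meets all residue classes equally, up to one element. By Lemma 4, the layer surprisals therefore have standard deviation $O(s/W')$, and their differences have variance $O(1)$.

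Apply a step to these layers with

$$g'=\Gamma W'\Lambda,\qquad\Gamma'=A\sqrt{g'},\qquad s'=s/W',\qquad w'=2s'.$$

Condition (A10) follows from (2). The sum of the $B$'s grows by a factor $\tilde O(1)$, and $1/s'+w'/W'\le\Lambda^{-c}$.

*Computability.* By Lemma 5, it suffices to show that each round just divided is $O(1/(\Gamma W'))$-tame, with the layers as classes. Every new parity involves only one class.

First consider the defect. If each input round is replaced by the product of its marginals, the layers become independent, and so do their threads. Hence a step multiplies the expected defect by at most $\Lambda^{O(1)}$. It remains below $e^{-ca^4}$, while rounds have at most $2a^3$ bits.

Next, Lemma 4(c) shows that a class has expected total softness $O(1/(\Gamma W'))$. We claim that this total exceeds 2 with probability at most $e^{-w^{1+\zeta}}$. The two bounds give the required exponential moment.

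After the first step, the claim follows from the accuracy of its model, which has only one soft bit. After a later step, make the product replacement above. Each bit's law now depends only on its own thread, so we may widen the windows to half-length $\Gamma\Lambda^2$ for the analysis. Apply Lemma 4 to the threads in one residue class. Their stagger is $\Gamma W'$, so (2) bounds the failure probability of (5) by $e^{-W'^2}=e^{-s^{1+2\zeta}}$. Since $w=2s$, the claim follows.

*Termination.* Write $\Gamma=\Lambda^{1+o(1)}s^{-r}$. Initially $r=33$. Each later step gives

$$r'=\frac{r-1/2-\zeta}{1-2\zeta}\le r-0.4.$$

After at most 83 such steps, $r<0$.

Take one more step, multiplying $\Gamma'$ and dividing $s'$ and $w'$ by $s^{1/4}$. Now $\Gamma'\ge\Lambda^{1+c}$. The preceding argument applies to all threads together, with failure probability $e^{-\sqrt s}$, while $w'\le s^{1/4}$. The final rounds are thus $O(1/\Gamma')$-tame as single classes.

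The count in (A11) changes over $k$ steps with probability $O(k/\Gamma')$, and $\mathrm Er_\tau^2=O(1/\Gamma')$. So Lemma 6 applies with $\eta=O(1/\Gamma')$. Its overheads, and those in (A12), sum to at most $\Lambda^{-c}a^{13}\sqrt m$. ∎

## APPENDIX G
### PROOF OF LEMMA 8

Write $\imath(\cdot\mid\cdot)$ for surprisal and $\ell(\mathcal A)=\sum_{k\in\mathcal A}\ell_k$. Let $\mathcal B=\{2,\dots,K\}$. Apply the hypothesis to $\mathcal A$ and to its complement. Outside a negligible event, every nonempty $\mathcal A\subseteq\mathcal B$ satisfies

$$\imath(U_{\mathcal A}\mid U_{\mathcal A^c},Y)+ca\le\ell(\mathcal A)\le\imath(U_{\mathcal A}\mid Y)-ca.\tag{A13}$$

Let $Z$ be the probability of the observed parities given $Y$. Let $\pi$ be the posterior of the true $U_{\mathcal B}$ given $Y$, $U_1$ and the parities. Classify competitors by the users in which they differ. Averaging over the parity vectors gives

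$$\mathrm E[2^{\ell(\mathcal B)}Z]\le1+\sum_{\mathcal A\ne\emptyset}2^{\ell(\mathcal A)-\imath(U_{\mathcal A}\mid Y)},\qquad
\mathrm E[1/\pi]\le1+\sum_{\mathcal A\ne\emptyset}2^{\imath(U_{\mathcal A}\mid U_{\mathcal A^c},Y)-\ell(\mathcal A)}.$$

Under (A13), both sums are negligible. Thus part 3 is determined with negligible error. The variable $X=2^{\ell(\mathcal B)}Z$ also satisfies $\mathrm E[1/X]\le1$ unconditionally. Hence $X+1/X-2$ has negligible expectation on (A13), and part 1 is negligibly far from uniform. Both parts are quiet.

The same inequalities and Markov's inequality give $\|\log X\|_\psi+\|\log\pi\|_\psi=O(\sqrt a)$. The chain rule now gives the claims about the surprisal of part 2. Linear conditioning and projection preserve the mixture representation. ∎

## APPENDIX H
### PROOFS OF THEOREMS 2 AND 3

*Signaling for Theorem 2.* Reserve $O(\Lambda^2)$ channel uses for headers. Use a cyclic prefix and a DFT on the rest, and form blocks of $a$ equally spaced subcarriers. On subcarrier $f$, user $k$ sends $\mathbf Q_k(f)^{1/2}$ times a vector with independent real and imaginary parts. Each part follows the suitably scaled Gauss–Hermite quadrature law with $q=\Lambda^2$ nodes.

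In unit variance, this law matches the first $2q-1$ Gaussian moments, and its even moments never exceed the Gaussian ones. Cramér's bound $|\mathrm{He}_j(x)|\le1.09\sqrt{j!}\,e^{x^2/4}$ and the Hermite expansion give, as in [14], an output $\chi^2$ divergence from Gaussian of at most

$$3\sum_{j\ge2q}\Big(\frac\rho{1+\rho}\Big)^j$$

at SNR $\rho$. Every bounded matrix channel is a degradation of parallel scalar channels of bounded SNR. So its output divergence is also $n^{-\omega(1)}$.

Round the probabilities down to multiples of $2^{-\lceil4\Lambda\rceil}$, giving the remainder to the heaviest node. The divergence becomes $O(n^{-3})$. Assign each node an interval of uniform binary labels. Every interval is a union of $O(\Lambda)$ dyadic intervals, which are affine subspaces. This gives the required posterior representation.

The label surprisal is the label length minus the information density. On one subcarrier, the information density is

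$$\log\det\boldsymbol\Sigma+(\mathbf y^{\mathrm H}\boldsymbol\Sigma^{-1}\mathbf y-\|\boldsymbol\eta\|^2)\log e$$

minus the log ratio of the true and Gaussian output densities. By the $\chi^2$ bound, this correction has bounded $\psi$-norm, mean $O(n^{-3})$ and vanishing variance. The same holds for every subset of users. Block averages are Riemann sums, so the hypotheses of Section IV.B hold. The total mean information is $n\mathsf I+o(\sqrt n)$.

In nats, the Gaussian information density has variance $2\operatorname{tr}(\mathbf I-\boldsymbol\Sigma^{-1})$. Its covariance with the energy of user $k$ is $\operatorname{tr}(\mathbf Q_k\mathbf H_k^{\mathrm H}\boldsymbol\Sigma^{-1}\mathbf H_k\mathbf Q_k)$. The energies are independent, with variances $\operatorname{tr}\mathbf Q_k^2$. Thus the normalized total information and energies have a joint Gaussian limit. In that limit, (6) is the conditional variance of the information given the energies.

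*Individual rates.* Apply Lemma 8, with $\ell_k$ close to the label length minus $aR_k$. Sketch user 1 by Theorem 1(a), and the quiet segments by Lemma 6. For $k\ge2$, the cost is the entropy of that user's segments plus $o(\sqrt n)$.

These entropies can be tuned to within $\Lambda^{O(1)}$. Let $x=(x_2,\dots,x_K)$ list the total parity counts, spread evenly over blocks, and let $E(x)$ list the entropies. On a box of side $cn$ centered at the target $t$, we have $E(x)=x+o(n)$. Changing a count by one affects only one block. Interpolate $E$ linearly, apply Brouwer's theorem to $x\mapsto x-E(x)+t$, and round. The chain rule then determines user 1's entropy.

*Encoding.* Fix $\delta>0$. Accept a word of user $k$ if its energy, excluding the prefix, lies in $[nP_k-2\delta\sqrt n,\ nP_k-\delta\sqrt n]$ and its prefix energy is at most $\delta\sqrt n/2$. The probability that all users' words are accepted tends to some $p_\delta>0$. Use Theorem 1(a) with accuracy $\delta p_\delta$.

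Each user maps its message injectively into the kernel of its sketch. That kernel has dimension at least the label length minus the cost. The user tries a fixed number of independent uniform dithers on labels and padding, and sends the first accepted word. A large enough constant number of trials succeeds with probability at least $1-\delta$.

The dither index is sent in the user's own header slot, with energy $O(\Lambda^2)$ and vanishing error probability. It tells the receiver the value of the sketch. If no trial succeeds, the user sends zero and we count an error. Every codeword therefore meets its power constraint.

The transmitted labels have the uniform law conditioned on acceptance. Under this law, the total information falls below

$$n\mathsf I-\sqrt{n\mathsf V}Q^{-1}(\epsilon-C\delta)-C\delta\sqrt n$$

with probability at most $\epsilon-C\delta+o(1)$. Choose $z$ in Theorem 1 accordingly. All other failures have total probability $O(\delta)$, so a large $C$ makes the error probability less than $\epsilon$.

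Fix the random choices by averaging, counting an excessive cost as failure. This proves (7) up to $O(\delta)\sqrt n$. The running-time exponent is independent of $\delta$, so we may let $\delta\to0$ slowly. This proves Theorem 2.

*Memory in Theorem 3.* Divide time into blocks of $a$ uses, with *separators* of $2L$ uses between them. Given the separators, a block's posterior depends only on the $L$ adjacent inputs on each side and on the outputs that the block affects. These collections of variables are independent across blocks.

Decode the separators first, by recursive bisection, starting with the middle one. By the same reasoning, the separators at one depth form an instance with independent blocks of bounded length. The forward–backward algorithm computes their posteriors. Apply Theorem 1(b), one user at a time. Depths with fewer than $n^{1/3}$ separators are put directly into the sketch. The numbers of separators grow geometrically with depth, so the total excess cost is

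$$\tilde O(\sqrt{n/a})+O(n^{1/3})=o(\sqrt n).$$

The same bisection shows that the centered surprisal of a length-$b$ block has $\psi$-norm $O(\sqrt b)$. For separators at spacing $b$ in a word of length $n$, it gives $O(\sqrt{n/b})$. Let $v_b$ be the variance per symbol of a length-$b$ block. The triangle inequality gives

$$\limsup_{n\to\infty}|\sqrt{v_n}-\sqrt{v_b}|\le C/\sqrt b.$$

Hence $v_b$ converges to a limit $\mathsf V$. Inserting one separator shows that conditional entropy is additive in length up to $O(1)$. It is therefore linear in length up to $O(1)$. These statements also hold when any subset of users is known.

The blocks thus satisfy Section IV.B, and their total surprisal is asymptotically normal with variance $n\mathsf V$. Tune the rates as before, including the $o(n)$ separator entropies in $E(x)$. Encode with one dither and no energy test. This proves Theorem 3. ∎
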